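\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\VC}{VCdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cat}{Cat}

\title{Sharp Stability for Katona's Shadow Inequality\\ under Bounded VC-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-uniform family of VC-dimension at most $k<r$ is no larger than its $k$-shadow, and Zhao and Ge showed that the only nonempty equality cases are the complete families on $r+k$ points. We prove that, for $r\le 2k-O(\log k)$, a nonempty family whose shadow exceeds its size by $\delta<\binom{r-1}{k-1}$ is such a complete family with exactly $\delta$ members removed. The threshold is best possible. For arbitrary $r>k$, the same holds provided that $\delta$ is also below $c4^kk^{-5/2}$, where $c>0$ is an absolute constant.
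\end{abstract}

\section{Introduction}

The Vapnik--Chervonenkis (VC) dimension measures a set system through its traces. The \emph{traces} of $\cF\subseteq2^{[n]}$ on a set $Y$ are the intersections $F\cap Y$ with $F\in\cF$, and the other subsets of $Y$ are its \emph{missing traces}. If no trace is missing, then $Y$ is \emph{shattered}, and $\VC(\cF)$ denotes the maximum size of such a set. Every $t$-intersecting $r$-uniform family has VC-dimension at most $r-t$, since the empty trace is missing on each $(r-t+1)$-subset of a member. One may therefore ask which intersection theorems need only the bound on the dimension.

For cardinalities, this question goes back to Frankl and Pach \cite{FranklPach}, who proved that a uniform family on $[n]$ with VC-dimension at most $k$ has at most $\binom nk$ members. In uniformity $k+1$, Ahlswede and Khachatrian \cite{AK} constructed families larger than a star, so the Erd\H os--Ko--Rado bound does not carry over. Still larger families were found recently \cite{TranXu,ZhaoGeLift}. From above, Mubayi and Zhao \cite{MubayiZhao} gained a logarithmic term for prime-power $k$ and large $n$, and Ge, Xu, Yip, Zhang, and Zhao \cite{GXYZZ} showed that the Frankl--Pach inequality is strict whenever $k\ge2$ and $n\ge2k+2$. For fixed $k$ and large $n$, the work of Chao, Xu, Yip, and Zhang \cite{CXYZ} and of Yang and Yu \cite{YangYu} gives the upper bound $\binom{n-1}k+O_k(n^{k-2})$.

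For shadows, the agreement between the two hypotheses is closer. Let $\partial_j\cF$ be the family of $j$-sets contained in some member of $\cF$.

\begin{theorem}[Katona~\cite{Katona}]\label{thm:katona}
If $1\le t\le r$ and $\cF\subseteq\binom{[n]}r$ is nonempty and $t$-intersecting, then $|\partial_{r-t}\cF|\ge|\cF|$. The two sides agree exactly when $\cF=\binom Qr$ with $|Q|=2r-t$.
\end{theorem}

The method of Frankl and Pach extends this inequality to bounded VC-dimension. Zhao and Ge recently proved that no new equality cases appear.

\begin{theorem}[Zhao and Ge~\cite{ZhaoGe}]\label{thm:ZG}
If $0\le k<r$ and $\cF\subseteq\binom{[n]}r$ is nonempty with $\VC(\cF)\le k$, then $|\partial_k\cF|\ge|\cF|$. The two sides agree exactly when $\cF=\binom Qr$ with $|Q|=r+k$.
\end{theorem}

Call $\delta(\cF)=|\partial_k\cF|-|\cF|$ the \emph{defect} of $\cF$. Theorem~\ref{thm:ZG} describes the families of defect zero, but gives no information once the defect is positive. Frankl and Katona \cite{FranklKatona} and Liu and Mubayi \cite{LiuMubayi} strengthened Katona's shadow bounds for large families, but their results require the intersection hypothesis. Small positive defects are easily produced by removing a few members from a complete family. We show that they arise in no other way, and for almost all $r<2k$ we find the exact value at which other examples begin.

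\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $1\le k<r\le n$, and let $\cF\subseteq\binom{[n]}r$ be nonempty with $\VC(\cF)\le k$ and
\[
 \delta(\cF)<\binom{r-1}{k-1}.
\]
Suppose that at least one of the following holds:
\begin{enumerate}[(i)]
\item $r\le\max\bigl\{(4k-2)/3,\ 2k-\frac52\log_2k-C\bigr\}$;
\item $\delta(\cF)<2^{-C}4^kk^{-5/2}$.
\end{enumerate}
Then $\cF$ is obtained from $\binom Qr$ by removing exactly $\delta(\cF)$ members, for some $Q\subseteq[n]$ with $|Q|=r+k$.
\end{theorem}

The threshold $\binom{r-1}{k-1}$ cannot be raised for any $r>k\ge1$, as Proposition~\ref{prop:example} exhibits a family with this defect whose members cover $r+k+1$ points. In the range (i), then, the least defect of a family that does not fit on $r+k$ points is exactly $\binom{r-1}{k-1}$. This range includes $r=k+1$ for every $k\ge5$. Alternative (ii) places no restriction on $r$ and gives a threshold exponential in $k$ for $r\ge2k$, although we do not claim that this threshold is optimal.

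The proof is combinatorial. We absorb the coordinates one at a time into a counter that records how many of them a member contains. Each step splits the defect into two nonnegative parts, and after a preliminary reduction the resulting thresholds are governed by ballot numbers. The splitting is a ranked form of the usual Sauer--Shelah induction, and its connection with ballot sequences comes from the work of Anstee, R\'onyai, and Sali on order shattering \cite{ARS}; see also \cite{GWXZ}. A two-coordinate version, followed by an argument on cliques in the shadow graph, appears in \cite[Appendix~A]{ZhaoGe}. Our main new ingredient is a quantitative form of rigidity that passes from the two parts back to the original family when the defect is positive.

The same splitting lowers the Frankl--Pach bound by a Catalan number. Write $\Cat_m=\frac1{m+1}\binom{2m}m$.

\begin{cor}\label{cor:ambient}
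Let $1\le k<r$ and $n>r+k$. Every $\cF\subseteq\binom{[n]}r$ with $\VC(\cF)\le k$ satisfies $|\cF|\le\binom nk-\Cat_{k-1}$.
\end{cor}

Over this range of parameters, the saving obtained in \cite{ZhaoGe}, and earlier in \cite{GXYZZ} for $r=k+1$, is $1$.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:normal} gives the extremal example and reduces a hypothetical counterexample to one with large degrees. Section~\ref{sec:rigidity} introduces the splitting and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:ambient}. Section~\ref{sec:concluding} discusses the remaining values of $r$.

\section{The small-defect normal form}\label{sec:normal}

Throughout, put $t=r-k\ge1$ and $\supp\cF=\bigcup\cF$. A \emph{face} of $\cF$ is a subset $Z$ of a member. Its \emph{link} is $\{F\setminus Z:Z\subseteq F\in\cF\}$, and its \emph{degree} is the size of its link. We begin with the example that fixes the threshold.

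\begin{prop}\label{prop:example}
For all $r>k\ge1$, there is an $r$-uniform family $\cF$ with $\VC(\cF)\le k$, $|\supp\cF|=r+k+1$, and $\delta(\cF)=\binom{r-1}{k-1}$.
\end{prop}

\begin{proof}
Take a set $Q$ of size $r+k$, an $(r-1)$-set $A\subseteq Q$, and points $q\in Q\setminus A$ and $p\notin Q$. Let $\cF$ arise from $\binom Qr$ by replacing $A\cup\{q\}$ with $A\cup\{p\}$.

Consider a $(k+1)$-set $Y\subseteq Q\cup\{p\}$. If $p\in Y$, then only one trace on $Y$ contains $p$. If $Y=Q\setminus A$, then $\{q\}$ is missing, because only the removed set could realize it. Every other $Y$ meets all members. Hence $\VC(\cF)\le k$.

Each $k$-subset of $Q$ lies in $\binom rk\ge2$ members of $\binom Qr$, and so remains in the shadow. The new member adds $\binom{r-1}{k-1}$ shadow sets, while $|\cF|=\binom{r+k}k$.
\end{proof}

We use two classical results. The Kruskal--Katona theorem \cite{KatonaKK,Kruskal} says that, among $a$-uniform families of a given size, the initial segment of the colexicographic order minimizes every shadow. The theorem of Hilton and Milner \cite{HM} says that if $m\ge2b$ and $\mathcal A,\cB\subseteq\binom{[m]}b$ are nonempty, and each member of $\mathcal A$ meets each member of $\cB$, then $|\mathcal A|+|\cB|\le\binom mb-\binom{m-b}b+1$.

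\begin{lemma}\label{lem:links}
Let $a>b\ge1$, and let $\cG$ be a nonempty $a$-uniform family.
\begin{enumerate}[(i)]
\item If $\cG\subseteq\binom Qa$ with $|Q|=a+b$ and $\partial_b\cG\ne\binom Qb$, then $|\partial_b\cG|-|\cG|\ge\binom ab-1$.
\item If $|\cG|\le\binom{a+b-1}a$, then $|\partial_b\cG|-|\cG|\ge\binom ab-1$ and $|\cG|\le\frac ba|\partial_b\cG|$.
\item If $|\cG|\ge\binom{a+b-1}a$, then $|\partial_{b+1}\cG|\ge\binom{a+b-1}{b+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the Hilton--Milner theorem to $\{Q\setminus G:G\in\cG\}$ and $\binom Qb\setminus\partial_b\cG$. For (ii), the Kruskal--Katona theorem lets us assume that $\cG\subseteq\binom{[a+b-1]}a$. The first bound is then (i) with $Q=[a+b]$, and the second follows from the incidence count $|\cG|\binom ab\le|\partial_b\cG|\binom{a-1}{b-1}$. Part (iii) is a special case of the Kruskal--Katona theorem.
\end{proof}

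Set $\Lambda_0=1$ and
\[
 \Lambda_b=\binom{t+2b-1}{t+b}\qquad(b\ge1).
\]
This sequence is nondecreasing. The link of a face of size $k-b$ is $(t+b)$-uniform, so for $b\ge1$ the number $\Lambda_b$ is the degree that separates parts (ii) and (iii) of the lemma.

\begin{prop}\label{prop:normal}
Let $r>k\ge2$, and let $\cF$ be a nonempty $r$-uniform family with $\VC(\cF)\le k$, $\delta(\cF)<\binom{r-1}{k-1}$, and $|\supp\cF|\ne r+k$. Then there is a nonempty $\cF_0\subseteq\cF$ with $\delta(\cF_0)\le\delta(\cF)$ and $|\supp\cF_0|\ne r+k$ in which, for $0\le b\le k-1$, every face of size $k-b$ has degree greater than $\Lambda_b$.
\end{prop}

\begin{proof}
Choose $\cF_0$ minimal among the nonempty subfamilies with defect at most $\delta(\cF)$ and support of size different from $r+k$. Suppose that a face $Z$ of size $k-b$ has degree at most $\Lambda_b$ in $\cF_0$. Removing the members that contain $Z$ removes every shadow set that contains $Z$. This does not increase the defect, by Lemma~\ref{lem:links}(ii) if $b\ge1$ and trivially if $b=0$. By minimality, what remains is empty or has support of size $r+k$. In both cases some $p\in\supp\cF_0$ lies only in removed members, and so has degree at most $\Lambda_b\le\Lambda_{k-1}$.

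Apply Lemma~\ref{lem:links}(ii) to the link of $p$. The number of sets of $\partial_k\cF_0$ containing $p$ exceeds the degree of $p$ by at least $\binom{r-1}{k-1}-1$. Let $\cF_1$ consist of the members of $\cF_0$ avoiding $p$. Since some set of $\partial_k\cF_0$ avoids $p$, the case $\cF_1=\varnothing$ would give $\delta(\cF_0)\ge\binom{r-1}{k-1}$. Thus $\cF_1$ is nonempty, and
\[
 \delta(\cF_1)\le\delta(\cF_0)-\binom{r-1}{k-1}+1\le0.
\]
Theorem~\ref{thm:ZG} gives $\cF_1=\binom Qr$ with $|Q|=r+k$ and $p\notin Q$. A member containing $p$ is disjoint from some $(k+1)$-subset of $Q$, and $\cF_1$ realizes every nonempty trace on this subset. The subset is therefore shattered, a contradiction.
\end{proof}

\section{Splitting and rigidity}\label{sec:rigidity}

We now enlarge the class of uniform families so that it is closed under the removal of a coordinate. The difference $t\ge1$ stays fixed, while $k$ will vary.

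For a finite set $X$, give $\cP(X)=\mathbb Z_{\ge0}\times2^X$ the product order. The element $(i,S)$ has \emph{height} $i$ and \emph{rank} $i+|S|$, and $\cH_j$ denotes the set of elements of rank $j$ in $\cH\subseteq\cP(X)$. For $k\ge0$, a \emph{$k$-system} is a possibly empty set $\cF\subseteq\cP(X)$ of elements of rank $k+t$ such that $\{S:(i,S)\in\cF\}$ shatters no $(k+1)$-set. Traces of $\cF$ always refer to this family of sets. Let $\Gamma(\cF)$ be the down-set generated by $\cF$. We call its elements \emph{faces} and put
\[
 \delta(\cF)=|\Gamma(\cF)_k|-|\cF|.
\]
When all members have height zero, these notions agree with the earlier ones.

Fix $z\in X$, and define $\pi:\cP(X)\to\cP(X\setminus\{z\})$ by $\pi(i,S)=(i+|S\cap\{z\}|,\,S\setminus\{z\})$. The \emph{splitting} of $\cH\subseteq\cP(X)$ at $z$ consists of
\[
 \cH^\vee=\pi(\cH),\qquad
 \cH^\wedge=\{(i,S)\in\cP(X\setminus\{z\}):(i+1,S)\in\cH,\ (i,S\cup\{z\})\in\cH\}.
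\]
The map $\pi$ preserves rank, and its only fibers with more than one element are the pairs in the definition of $\cH^\wedge$. Hence
\begin{equation}\label{eq:count}
 |\cH_j|=|(\cH^\vee)_j|+|(\cH^\wedge)_{j-1}|.
\end{equation}

\begin{lemma}\label{lem:split}
Every $k$-system has nonnegative defect. If $\cF$ is a $k$-system with $k\ge1$ and $z\in X$, then $\cF^\vee$ is a $k$-system, $\cF^\wedge$ is a $(k-1)$-system, and
\begin{equation}\label{eq:split}
 \delta(\cF)=\delta(\cF^\vee)+d_z,\qquad\text{where}\quad d_z=|(\Gamma(\cF)^\wedge)_{k-1}|-|\cF^\wedge|.
\end{equation}
Moreover, $\Gamma(\cF^\wedge)\subseteq\Gamma(\cF)^\wedge$, and exactly $d_z-\delta(\cF^\wedge)$ elements of $(\Gamma(\cF)^\wedge)_{k-1}$ are not faces of $\cF^\wedge$.
\end{lemma}

\begin{proof}
A set shattered by $\cF^\vee$ is shattered by $\cF$, and if $\cF^\wedge$ shatters $Y$, then $\cF$ shatters $Y\cup\{z\}$. So both parts are systems of the stated kinds. The map $\pi$ sends the down-set generated by an element onto the down-set generated by its image, which gives $\Gamma(\cF^\vee)=\Gamma(\cF)^\vee$. Applying \eqref{eq:count} to $\Gamma(\cF)$ and to $\cF$ yields \eqref{eq:split}. The last assertion holds because $\Gamma(\cF)^\wedge$ is a down-set containing $\cF^\wedge$.

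In particular, $\delta(\cF)\ge\delta(\cF^\vee)+\delta(\cF^\wedge)$. If $k=0$ or $X=\varnothing$, then $\cF$ has at most one member and has defect zero. Nonnegativity follows by induction on $|X|$.
\end{proof}

Let $\cF$ be a nonempty $k$-system. Its \emph{height} $h$ is the largest height of a member, and its faces and members of height $h$ are called \emph{top}. Every top face lies below a top member. The \emph{top graph} has a vertex $v$ for each face $(h,\{v\})$ and an edge $vv'$ for each face $(h,\{v,v'\})$ with $v\ne v'$. Write $N(v)$ for the neighborhood of $v$ in this graph. If $h\le k-1$, then a top member contains at least $t+1\ge2$ points, so the top graph is nonempty and has no isolated vertices.

The following facts about the splitting at a top vertex $z$ are immediate from the definitions.
\begin{enumerate}[(S1)]
\item $\cF^\vee$ has height $h+1$. The element $(h+1,S)$ is a face (or member) of $\cF^\vee$ if and only if $(h,S\cup\{z\})$ is a face (or member) of $\cF$.
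\item All elements of $\Gamma(\cF)^\wedge$ have height at most $h-1$. If $(h-1,S)\in\Gamma(\cF)^\wedge$, then $(h,S)$ is a face of $\cF$.
\item If $h\ge1$, $z\notin S$, and $(h,S\cup\{z\})$ is a face of $\cF$, then $(h-1,S)\in\Gamma(\cF)^\wedge$.
\end{enumerate}

For $w>0$, call a nonempty $k$-system $\cF$ of height $h\le k-1$ \emph{$w$-rigid} if
\begin{enumerate}[(R1)]
\item its top graph is complete, on a set $Q$ of exactly $2k+t-h$ vertices; and
\item the proportion of sets in $\binom Q{k+1}$ having a nonempty missing trace is at most $\delta(\cF)/w$.
\end{enumerate}
At height zero, (R1) says in particular that the support has $r+k$ points. The role of (R2) is to keep the top graph connected during the induction. The next proposition is the inductive step.

\begin{prop}\label{prop:step}
Let $k\ge2$, let $\cF$ be a nonempty $k$-system of height $h\le k-1$, and let $w_1,w_2\ge0$ satisfy
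\[
 \delta(\cF)<w:=w_1+\frac k{k+1}w_2.
\]
Suppose that the splitting at every top vertex $z$ has the following properties:
\begin{enumerate}[(a)]
\item if $\delta(\cF^\vee)<w_1$, then $\cF^\vee$ is $w_1$-rigid;
\item if $d_z<w_2$, then $\cF^\wedge$ contains a $w_2$-rigid $(k-1)$-system $\cF'$ of height $h-1$, with $\delta(\cF')\le d_z$, whose top vertices include $N(z)$.
\end{enumerate}
Then $\cF$ is $w$-rigid.
\end{prop}

\begin{proof}
Put $m=2k+t-h\ge k+2$. By \eqref{eq:split}, for each top vertex $z$ the premise of (a) or of (b) holds. The corresponding rigid system has exactly $m-1$ top vertices. By (S1) or (S2), they form a clique $Q_z$ in the top graph of $\cF$, with $N(z)\subseteq Q_z$ and $z\notin Q_z$.

Take $y\in N(z)$. Then $N(y)$ contains the $(m-1)$-set $(Q_z\setminus\{y\})\cup\{z\}$. Since $N(y)\subseteq Q_y$, this set is the clique $Q_y$. Thus $z$ is adjacent to all of $Q_z$, and its closed neighborhood is a clique of size $m$. As $z$ was arbitrary, every component of the top graph is a clique of size $m$. It also follows that any rigid system supplied by (a) or (b) at $z$ has top vertex set $N(z)$.

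Fix a component $Q$, and let $\beta$ be the proportion of sets in $\binom Q{k+1}$ on which $\cF$ has a nonempty missing trace. For $z\in Q$, let $\beta_1(z)$ be the same proportion among the sets avoiding $z$. Among the sets containing $z$, let $\beta_2(z)$ be the proportion having a missing trace other than $\varnothing$ and $\{z\}$. We claim that
\begin{equation}\label{eq:beta}
 w_1\beta_1(z)\le\delta(\cF^\vee),\qquad w_2\beta_2(z)\le d_z.
\end{equation}
The first inequality is trivial if $\delta(\cF^\vee)\ge w_1$. Otherwise it is (R2) for $\cF^\vee$, since $\cF$ and $\cF^\vee$ have the same traces on sets avoiding $z$. The second is trivial if $d_z\ge w_2$. Otherwise, note that if $B$ is a missing trace of $\cF$ on a set $Y\ni z$, then $B\setminus\{z\}$ is a missing trace of $\cF^\wedge$, and hence of $\cF'$, on $Y\setminus\{z\}$. So (R2) for $\cF'$ gives $w_2\beta_2(z)\le\delta(\cF')\le d_z$.

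The average of $\beta_1(z)$ over $z\in Q$ is $\beta$. A set $Y$ with a nonempty missing trace is counted by $\beta_2(z)$ for at least $k$ of its $k+1$ elements $z$, so the average of $\beta_2(z)$ is at least $k\beta/(k+1)$. Adding the inequalities in \eqref{eq:beta} and averaging, we obtain
\[
 w\beta\le\delta(\cF)<w.
\]
Hence some $Y\in\binom Q{k+1}$ has no nonempty missing trace. Since $Y$ is not shattered, every member of $\cF$ meets it. A second component would contain a top member disjoint from $Q$, so $Q$ is the only component. This proves (R1), and the last display is (R2).
\end{proof}

We apply Proposition~\ref{prop:step} with two choices of thresholds. Let $P(h,j,u)$ be the number of walks on the nonnegative integers that start at $h$ and have $j$ steps $+1$ and $u$ steps $-1$. This number is zero if $h<0$ or $j<0$. For $h,j\ge0$ and $u\ge1$, considering the first step gives
\begin{equation}\label{eq:walk}
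 P(h,j,u)=P(h+1,j-1,u)+P(h-1,j,u-1).
\end{equation}
Put
\[
 W(k,h,u)=\frac{k+1-u}{k+1}\,P(h,k-h-1,u).
\]
Call a nonempty $k$-system \emph{$u$-branching} if each top face of rank $k$ lies below at least $u$ top faces of rank $k+1$. This holds automatically for $u\le t$.

\begin{lemma}\label{lem:first}
Let $k\ge1$ and $0\le u\le\min\{k-1,t+1\}$. Every nonempty $u$-branching $k$-system $\cF$ of height $h\le k-1$ with $\delta(\cF)<W(k,h,u)$ is $W(k,h,u)$-rigid.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=1$, then $h=u=0$ and $\delta(\cF)=0$. By Theorem~\ref{thm:ZG}, $\cF$ is the complete $(t+1)$-uniform family on $t+2$ points, which satisfies (R1) and (R2).

Let $k\ge2$. Suppose first that $u\ge1$, and use downward induction on $h$. Take $w_1=W(k,h+1,u)$ and $w_2=W(k-1,h-1,u-1)$, so that $w=W(k,h,u)$ by \eqref{eq:walk}. Fix a top vertex $z$. If $\delta(\cF^\vee)<w_1$, then $w_1>0$ and so $h+1\le k-1$. By (S1), $\cF^\vee$ is $u$-branching, and induction gives condition (a) of Proposition~\ref{prop:step}.

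For (b), suppose that $d_z<w_2$. Then $h\ge1$. Put $j=k-h-1$ and let $p\in N(z)$, so that $(h,\{z,p\})$ is a top face of rank $k+1-j$. For $i\ge1$, a top face of rank $k+1-i$ can be extended by one point in at least $u+i-1$ ways, as one sees by placing it below a top face of rank $k$. Counting chains, the number of top faces of rank $k+1$ above $(h,\{z,p\})$ is at least
\[
 \frac1{j!}\prod_{i=1}^j(u+i-1)=\binom{j+u-1}j\ge w_2>d_z.
\]
By (S3), these faces give distinct elements $(h-1,S)$ of $(\Gamma(\cF)^\wedge)_{k-1}$ with $p\in S$. By Lemma~\ref{lem:split}, one of them is a face of $\cF^\wedge$. Thus $\cF^\wedge$ has height $h-1$ and has every $p\in N(z)$ as a top vertex. It is $(u-1)$-branching because $u-1\le t$, and $\delta(\cF^\wedge)\le d_z<w_2$. Induction gives (b) with $\cF'=\cF^\wedge$, and Proposition~\ref{prop:step} applies.

Finally, let $u=0$. Then $W(k,h,0)=1$, so $\delta(\cF)=0<W(k,h,1)$. The case $u=1$ shows that $\cF$ is $W(k,h,1)$-rigid, and at defect zero rigidity does not depend on $w$.
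\end{proof}

The restriction $u\le t+1$ makes this lemma too weak for our purpose when $t$ is a large fraction of $k$. In that range we carry the degree bounds of Proposition~\ref{prop:normal} through the induction. Call a nonempty $k$-system of height $h$ \emph{heavy} if, for each $b\ge1$, every top face $(h,Z)$ of rank $k-b$ with $Z\ne\varnothing$ lies below more than $\Lambda_b$ members. Let $P^*(h,j,u)$ count the walks from the definition of $P(h,j,u)$ that stay in $\{0,\ldots,t-2\}$, and put
\[
 W^*(k,h)=\frac2{k+1}\,P^*(h,k-h-1,k-1).
\]

\begin{lemma}\label{lem:second}
Let $t\ge15$ and $1\le k\le4t$. Every heavy $k$-system $\cF$ of height $h\le k-1$ with $\delta(\cF)<W^*(k,h)$ is $W^*(k,h)$-rigid.
\end{lemma}

\begin{proof}
The case $k=1$ is contained in Lemma~\ref{lem:first}. For $k\ge2$, we again use induction on $k$ and downward induction on $h$. Since $W^*(k,h)>0$, we have $h\le t-2$, and the analogue of \eqref{eq:walk} holds for $P^*$. Hence $w_1=W^*(k,h+1)$ and $w_2=W^*(k-1,h-1)$ give $w=W^*(k,h)$. Fix a top vertex $z$. By (S1), $\cF^\vee$ is heavy, so (a) follows by induction as before.

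For (b), suppose that $d_z<w_2$, so that $h\ge1$. Starting from $\cF^\wedge$, repeat the following operation for as long as possible. Choose $b\ge1$ and a face $(h-1,Z)$ of rank $k-1-b$, with $Z\ne\varnothing$, that lies below at most $\Lambda_b$ members of the current system, and remove those members. Let $\cF'$ be the final system.

The members removed in one operation all have height $h-1$, and deleting $Z$ from their sets leaves a $(t+b)$-uniform family of size at most $\Lambda_b$. Suppose that the operation destroys $L$ faces of rank $k-1$. These include all such faces above $(h-1,Z)$, so Lemma~\ref{lem:links}(ii) shows that at most $bL/(t+b)$ members are removed. The defect therefore drops by at least $tL/(t+b)\ge L/5$. Consequently $0\le\delta(\cF')\le\delta(\cF^\wedge)\le d_z$, and at most $5\delta(\cF^\wedge)$ faces of rank $k-1$ are destroyed in total. By Lemma~\ref{lem:split}, at most $5d_z$ elements of $(\Gamma(\cF)^\wedge)_{k-1}$ fail to be faces of $\cF'$.

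Put $j=k-h-1$. Let $p\in N(z)$, and let $M$ be the number of top faces of $\cF$ of rank $k+1$ above $(h,\{z,p\})$. We show that $M>5d_z$, using
\[
 d_z<w_2\le\frac2k\binom{j+k-2}j=\frac2k\binom{2j+h-1}j.
\]
If $j=0$, then $d_z=0$ and $M=1$. If $j=1$, then $d_z\le1$ and $M\ge t$. If $j\ge2$, then $(h,\{z,p\})$ has rank $k-(j-1)$, so heaviness and Lemma~\ref{lem:links}(iii) give $M\ge\binom{2j+t-3}j$. This suffices for $k\ge10$, since $h\le t-2$. In the remaining case $4\le k\le9$ and $h\le6$, so
\[
 \frac{\binom{2j+t-3}j}{\binom{2j+h-1}j}
 \ge\left(\frac{2j+12}{2j+5}\right)^j\ge1+\frac{7j}{2j+5}>\frac52\ge\frac{10}k.
\]

Thus $M>5d_z$ in all cases, and (S3) shows that $\cF'$ has a face $(h-1,S)$ with $p\in S$. Hence $\cF'$ has height $h-1$, and its top vertices include $N(z)$. It is heavy by construction, so it is $w_2$-rigid by induction. This verifies (b), and Proposition~\ref{prop:step} completes the proof.
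\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ZG}, we may assume that $\delta(\cF)\ge1$, and hence that $k\ge2$. Since $\binom{r-1}{k-1}<2^r$, the condition $r\le2k-\frac52\log_2k-C$ implies (ii). The condition $r\le(4k-2)/3$ is equivalent to $k\ge3t+2$. So either $k\ge3t+2$ or (ii) holds.

We first show that $|\supp\cF|=r+k$. Suppose not, take $\cF_0$ from Proposition~\ref{prop:normal}, and regard it as a $k$-system of height zero. It is heavy. Each of its faces of size $k$ lies in at least two members, which together contain at least $t+1$ further points, so it is also $(t+1)$-branching. On the other hand, it violates (R1).

Assume that $k\ge3t+2$. The ballot formula $P(0,j,u)=\frac{j+1-u}{j+1}\binom{j+u}u$, valid for $0\le u\le j$, gives
\[
 W(k,0,t+1)=\frac{k-t}{k+1}\cdot\frac{k-t-1}k\cdot\frac{k+t}{t+1}\cdot\binom{r-1}{k-1}.
\]
Each of the three fractions increases with $k$, and at $k=3t+2$ their product is
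\[
 \frac{4(2t+1)^2}{3(3t+2)(t+1)}>1.
\]
Thus $\delta(\cF_0)<W(k,0,t+1)$, and Lemma~\ref{lem:first} shows that $\cF_0$ satisfies (R1), a contradiction.

Now assume that $k\le3t+1$, so that $k\le4t$ and (ii) holds. Since $\delta(\cF)\ge1$, a large choice of $C$ forces $k$ to exceed any prescribed absolute constant. In particular, we may assume that $t\ge15$. There are $P(0,k-1,k-1)=\Cat_{k-1}=\Theta(4^kk^{-3/2})$ nonnegative walks of length $2k-2$ from $0$ to $0$. By reflection and Hoeffding's inequality, the number that reach $t-1$ is at most
\[
 \binom{2k-2}{k+t-2}\le4^{k-1}\exp\left(-\frac{(t-1)^2}{k-1}\right).
\]
As $t\ge(k-1)/3$, this is at most $\frac12\Cat_{k-1}$ for large $k$. Therefore, for large $C$,
\[
 W^*(k,0)\ge\frac{\Cat_{k-1}}{k+1}\ge2^{-C}4^kk^{-5/2}>\delta(\cF_0).
\]
Lemma~\ref{lem:second} now gives the same contradiction.

Hence $Q=\supp\cF$ has $r+k$ points. If $\partial_k\cF\ne\binom Qk$, then Lemma~\ref{lem:links}(i) gives $\delta(\cF)\ge\binom rk-1\ge\binom{r-1}{k-1}$, contrary to the hypothesis. So $\partial_k\cF=\binom Qk$, and $|\cF|=\binom{r+k}r-\delta(\cF)$.
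\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ambient}]
Let $\cB=\{0,\ldots,h\}\times2^X$, where $0\le h\le k-1$ and $h+|X|>2k+t$. We show that every $k$-system $\cF\subseteq\cB$ satisfies
\begin{equation}\label{eq:box}
 |\cB_k|-|\cF|\ge P(h,k-h-1,k-1).
\end{equation}
The corollary is the case $h=0$ and $X=[n]$.

We use induction on $|X|$. For $k=1$, the inequality says that $|\cF|<|X|$ when $|X|>t+2$, which follows from Theorem~\ref{thm:ZG}. For $k\ge2$, split at any $z\in X$. By \eqref{eq:count},
\[
 |\cB_k|-|\cF|=\bigl(|(\cB^\vee)_k|-|\cF^\vee|\bigr)+\bigl(|(\cB^\wedge)_{k-1}|-|\cF^\wedge|\bigr).
\]
Here $\cB^\vee$ and $\cB^\wedge$ are the products of $2^{X\setminus\{z\}}$ with $\{0,\ldots,h+1\}$ and $\{0,\ldots,h-1\}$, respectively. Both summands are nonnegative by Lemma~\ref{lem:split}. The induction hypothesis applies to the first unless $h=k-1$, and to the second unless $h=0$. In these exceptional cases the corresponding term of \eqref{eq:walk} is zero. Hence \eqref{eq:walk} yields \eqref{eq:box}.
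\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The walks in our proof have at most $2k-2$ steps, so the thresholds they produce never exceed $4^k$. This is why the exact result stops just short of $r=2k$. The construction in Proposition~\ref{prop:example} has no such limitation, and we expect it to be optimal for all parameters.

\begin{conj}\label{conj:all}
Theorem~\ref{thm:main} holds for all $1\le k<r$ without assumptions (i) and (ii).
\end{conj}

For $k=1$ this is Theorem~\ref{thm:ZG}. We have not proved it for $k\ge2$ outside the range (i). For large $r$, it would have a strong consequence for the cardinality problem.

\begin{prop}\label{prop:implies}
If Conjecture~\ref{conj:all} holds, then for all $k\ge1$ and $n\ge2k+2$, every $\cG\subseteq\binom{[n]}{k+1}$ with $\VC(\cG)\le k$ satisfies
\[
 |\cG|\le\binom nk-\binom{n-k-2}{k-1}.
\]
\end{prop}

\begin{proof}
We may assume that $\cG\ne\varnothing$. The complements of its members form an $r$-uniform family $\cF$ with $r=n-k-1>k$ and $\VC(\cF)\le k$. If $\delta(\cF)\ge\binom{r-1}{k-1}$, the bound follows from $|\partial_k\cF|\le\binom nk$. Otherwise $\cF$ lies on $r+k=n-1$ points, and $|\cF|\le\binom{n-1}k=\binom nk-\binom{n-1}{k-1}$.
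\end{proof}

For fixed $k\ge2$, the right-hand side equals $\binom{n-1}k+(k+1+o(1))\binom n{k-2}$. A proof of Conjecture~\ref{conj:all} would thus contain an explicit form of the theorem of Yang and Yu \cite{YangYu}, valid for every $n\ge2k+2$.

\begin{thebibliography}{99}

\bibitem{AK}
R.~Ahlswede and L.~H. Khachatrian.
Counterexample to the Frankl--Pach conjecture for uniform, dense families.
\emph{Combinatorica}, 17(2):299--301, 1997.

\bibitem{ARS}
R.~P. Anstee, L.~R\'onyai, and A.~Sali.
Shattering news.
\emph{Graphs Combin.}, 18(1):59--73, 2002.

\bibitem{CXYZ}
T.-W. Chao, Z.~Xu, C.~H. Yip, and S.~Zhang.
Uniform set systems with small VC-dimension.
\emph{Int. Math. Res. Not. IMRN}, (17):rnaf269, 2025.

\bibitem{FranklKatona}
P.~Frankl and G.~O.~H. Katona.
On strengthenings of the intersecting shadow theorem.
\emph{J. Combin. Theory Ser. A}, 184:105510, 2021.

\bibitem{FranklPach}
P.~Frankl and J.~Pach.
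On disjointly representable sets.
\emph{Combinatorica}, 4(1):39--45, 1984.

\bibitem{GWXZ}
G.~Ge, H.~Wang, Z.~Xu, and Y.~Zhang.
Largest Sperner families with bounded VC-dimension.
arXiv:2611.06860, 2026.

\bibitem{GXYZZ}
G.~Ge, Z.~Xu, C.~H. Yip, S.~Zhang, and X.~Zhao.
The Frankl--Pach upper bound is not tight for any uniformity.
\emph{J. Combin. Theory Ser. A}, 217:106078, 2026.

\bibitem{HM}
A.~J.~W. Hilton and E.~C. Milner.
Some intersection theorems for systems of finite sets.
\emph{Quart. J. Math. Oxford Ser. (2)}, 18:369--384, 1967.

\bibitem{Katona}
G.~O.~H. Katona.
Intersection theorems for systems of finite sets.
\emph{Acta Math. Acad. Sci. Hungar.}, 15:329--337, 1964.

\bibitem{KatonaKK}
G.~O.~H. Katona.
A theorem of finite sets.
In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 187--207. Academic Press, 1968.

\bibitem{Kruskal}
J.~B. Kruskal.
The number of simplices in a complex.
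In \emph{Mathematical Optimization Techniques}, pages 251--278. Univ. of California Press, 1963.

\bibitem{LiuMubayi}
X.~Liu and D.~Mubayi.
Tight bounds for Katona's shadow intersection theorem.
\emph{European J. Combin.}, 97:103391, 2021.

\bibitem{MubayiZhao}
D.~Mubayi and Y.~Zhao.
On the VC-dimension of uniform hypergraphs.
\emph{J. Algebraic Combin.}, 25(1):101--110, 2007.

\bibitem{TranXu}
T.~Tran and Z.~Xu.
Beating the Ahlswede--Khachatrian bound for the Erd\H os--Frankl--Pach problem.
arXiv:2606.23469, 2026.

\bibitem{YangYu}
T.~Yang and X.~Yu.
Maximum size of a uniform family with bounded VC-dimension.
arXiv:2508.14334, 2025.

\bibitem{ZhaoGe}
X.~Zhao and G.~Ge.
Katona's shadow equality persists under bounded VC-dimension.
arXiv:2611.24505, 2026.

\bibitem{ZhaoGeLift}
X.~Zhao and G.~Ge.
Recursive lifting beyond the Ahlswede--Khachatrian construction.
arXiv:2607.04858, 2026.

\end{thebibliography}

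\end{document}
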